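\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal O}

\title[Rational splitting fields in positive characteristic]{Rational splitting fields and unirationality of conic bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iskovskikh and Yanchevski\u{\i} asked whether a Brauer class over $k(x)$ which vanishes at a rational point is split by a rational function field $k(u)$. We show that the answer is negative over every field $k$ of characteristic $p$ with $[k:k^p]\geq p^2$, even for a class which is split by a smooth curve. For $p=2$ this gives a conic bundle over $\P^1$ with a smooth rational point which is not unirational. If $k$ is large and $[k:k^p]\leq p$, we show that the answer is positive for all classes, including the wildly ramified ones. This settles the question over large fields.
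\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $k_s$ a separable closure of $k$, and $\alpha\in\Br(k(x))$. We call $\alpha$ \emph{unramified} at a closed point $y\in\P^1_k$ if it lies in the subgroup $\Br(\cO_{\P^1,y})$. We say that $\alpha$ \emph{splits} at $y$ if moreover its value $\alpha(y)\in\Br(k(y))$ is zero. A \emph{rational splitting field} of $\alpha$ is a finite extension $k(u)/k(x)$ in which $\alpha$ vanishes. It is given by a non-constant function $f\in k(u)$ with $f^*\alpha=0$.

Let $X\to\P^1_k$ be a fibration whose generic fibre is a Severi--Brauer variety of class $\alpha$. When this variety has dimension one, $X$ is a conic bundle. For $k$ infinite, $X$ is $k$-unirational if and only if $\alpha$ has a rational splitting field. The following problem is therefore about the unirationality of such fibrations.

\begin{question}\label{q1}
Suppose that $\alpha\in\Br(k(x))$ splits at some point of $\P^1(k)$. Does $\alpha$ have a rational splitting field?
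\end{question}

The problem goes back to Iskovskikh \cite{Isk67} for conic bundles, and to Yanchevski\u{\i} \cite{Yan85,Yan92} for central simple algebras. Recall that $k$ is \emph{large} if every smooth $k$-curve with a $k$-point has infinitely many $k$-points \cite{Pop96}. Separably closed fields and henselian valued fields are large. We list some of the known results, all of which are positive.

\begin{itemize}
\item Iskovskikh \cite{Isk67} treated real conic bundles. Yanchevski\u{\i} \cite{Yan85,Yan92} treated several kinds of large fields, among them the local fields of characteristic zero.
\item Over any large field, the case of conic bundles with smooth projective total space follows from Koll\'ar's construction of rational curves \cite{Kol99}.
\item In characteristic different from $2$, Mestre \cite{Mes96} and Koll\'ar--Mella \cite{KM17} treated conic bundles with few degenerate fibres. The latter allow up to seven.
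\item Partial results over finite fields are due to Boughattas \cite{Bou24}.
\end{itemize}

The classes in these results vanish over $k_s(x)$. This is automatic if $k$ is perfect, or if the order of $\alpha$ is invertible in $k$. Over an imperfect field there are further classes, the wildly ramified ones, and they are our subject.

A rational splitting field produces many points at which $\alpha$ splits, so Question~\ref{q1} has the following weaker form. It asks whether the rational points of $X$ are Zariski dense.

\begin{question}\label{q2}
Suppose that $k$ is infinite and that $\alpha\in\Br(k(x))$ splits at one point of $\P^1(k)$. Does $\alpha$ split at infinitely many such points?
\end{question}

We answer both questions in the negative, and we determine the large fields over which Question~\ref{q1} has a positive answer.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$.
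\begin{enumerate}
\item Assume that $[k:k^p]\geq p^2$. There is a cyclic algebra of degree $p$ over $k(x)$ whose class $\alpha$ splits at $\infty$ and has the following properties.
\begin{enumerate}
\item The class $\alpha$ is split by the function field of a smooth projective $k$-curve.
\item For every separable extension $K/k$, every smooth projective geometrically connected $K$-curve which is finite over $\P^1_K$ and whose function field splits $\alpha$ has genus at least $2$. In particular, $\alpha_{K(x)}$ has no rational splitting field.
\end{enumerate}
If $k=k_0(s,t)$ is a rational function field in two variables, one can choose $\alpha$ so that $\infty$ is the only point of $\P^1(k)$ at which it splits.
\item Assume that $[k:k^p]\leq p$ and that $k$ is large. For every $\alpha\in\Br(k(x))$ which splits at $\infty$, there is a non-constant polynomial $f\in k[u]$ with $f^*\alpha=0$.
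\end{enumerate}
\end{thm}

Thus, over a large field of characteristic $p$, Question~\ref{q1} has a positive answer for all $\alpha$ if and only if $[k:k^p]\leq p$. For instance, the answer is positive over $\F_p(\!(s)\!)$ and negative over $\F_p(\!(s)\!)(\!(t)\!)$. Over $\F_2(s,t)$, a counterexample to both questions is the conic bundle
\begin{equation}\label{conic}
y^2+y+sz^2=\frac{t}{(x^3+1)^3}.
\end{equation}
This surface has no smooth proper model (Remark~\ref{rsurface}). We do not settle Question~\ref{q1} for smooth projective conic bundles over fields which are not large, such as number fields.

The closest earlier work is that of Rosengarten \cite{Ros23}. There the same threshold on $[k:k^p]$ governs whether extensions of unirational algebraic groups are unirational. Remark~\ref{rlocal} explains the relation.

\medskip

Here is an outline of the proof. For (2), we first pull back by $x=u^{p^n}+c$, with $c$ chosen so that the residue fields above the ramification points become perfect as $n\to\infty$. This removes the wild ramification (Lemma~\ref{frob}). An approximation argument of a known type then applies (Lemma~\ref{large}).

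For (1), a splitting of our algebra is a solution of an additive equation. We differentiate this equation and compare poles. This technique is used for wound unipotent groups by Tits and in \cite[Lemme 3.2]{Sca21}, and for genus-changing curves in \cite{Vol91}. We obtain a first-order condition on $f$ above each ramification point of $\alpha$. At any one point the condition can be met. At three points it contradicts the Riemann--Hurwitz formula if $f$ is separable, and an analogous degree count for a derivation of $k$ if $f$ is inseparable.

\section{Splitting by polynomials}

We use three standard facts, valid over any field $k$.
\begin{enumerate}
\item[(F1)] A class in $\Br(k(x))$ which is unramified at all closed points lies in $\Br(\P^1_k)$, and $\Br(\P^1_k)=\Br(k)$; see \cite[\S 3.7 and \S 5.6]{CTS21}.
\item[(F2)] A class which vanishes over the completion of $k(x)$ at $y$ is unramified at $y$. Indeed, a maximal $\cO_{\P^1,y}$-order in an algebra of this class becomes a matrix ring after completion, so it is an Azumaya algebra.
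\item[(F3)] If $E$ is a henselian discretely valued field with completion $\widehat E$ and $Y$ is a smooth $E$-variety, then $Y(E)$ is dense in $Y(\widehat E)$; see \cite[\S 3.6]{BLR90}. Since $Y$ is smooth, no excellence assumption is needed.
\end{enumerate}

\begin{lemma}\label{frob}
Let $k$ be a field of characteristic $p>0$ with $[k:k^p]\leq p$, and let $\alpha\in\Br(k(x))$ be unramified at $\infty$. There exist $c\in k$ and $n\geq0$ such that the pull-back of $\alpha$ by $x=u^{p^n}+c$ vanishes over $k_s(u)$.
\end{lemma}

\begin{proof}
If $k$ is perfect, this is Tsen's theorem. Assume that $[k:k^p]=p$ and put $K=k_s$, so that $[K:K^p]=p$. The closed points of $\A^1_K$ correspond bijectively to the elements of an algebraic closure $\overline K$. Let $S\subset\overline K$ be the finite set of points at which $\alpha_{K(x)}$ is ramified.

Set $K_\infty=\bigcap_m K^{p^m}$. We have $k\cap K_\infty\subset k\cap K^p=k^p$. Hence, for a given $e\in S$, the elements $c\in k$ with $e-c\in K_\infty$ lie in a single additive coset of $k^p$. The group $k/k^p$ is infinite, so some $c\in k$ avoids all these cosets. After translating $x$ by $c$, we may assume that $S\cap K_\infty=\emptyset$.

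Let $F_n=K(x^{1/p^n})$, and fix $e\in S$. There is a unique place of $F_n$ above $e$. Let $R_n$ be its valuation ring; its residue field is $\kappa_n=K(e^{1/p^n})$. Since $e\notin K_\infty$, there is an integer $j\in\mathbb Z$ with $e^{p^j}\in K\smallsetminus K^p$. For $n+j\geq0$, the field $\kappa_n$ has degree $p^{n+j}$ over $K$. It is contained in $K^{1/p^{n+j}}$, which has the same degree. Therefore
\[
\kappa_n=K^{1/p^{n+j}}\qquad (n+j\geq 0).
\]
For such $n$, the extension $F_{n+1}/F_n$ has degree $p$ and residue degree $p$, so its ramification index is $1$. It follows that $R_\infty=\bigcup_nR_n$ is a discrete valuation ring with residue field $\overline K$.

A complete discretely valued field with algebraically closed residue field has trivial Brauer group \cite[Chapter XII]{Ser79}. So a Severi--Brauer variety of class $\alpha$ has a point over the fraction field of the completion of $R_\infty$. By (F3), it has a point over the fraction field of the henselization of $R_\infty$. This henselization is the union of the henselizations of the $R_n$. Hence $\alpha$ vanishes over the completion of $F_n$ at the place above $e$, for all large $n$.

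Choose $n$ which works for every $e\in S$. By (F2), the class $\alpha_{F_n}$ is unramified above $S$. It is unramified at the other points because $\alpha_{K(x)}$ is. By (F1), it comes from $\Br(K)=0$.
\end{proof}

The next lemma is the classical part of the argument; compare \cite{Yan85,Yan92,Kol99}. We include a proof because Lemma~\ref{frob} creates ramification points with inseparable residue fields.

\begin{lemma}\label{large}
Let $k$ be a large field. Suppose that $\alpha\in\Br(k(x))$ splits at $\infty$ and vanishes over $k_s(x)$. Then $f^*\alpha=0$ for some non-constant $f\in k[u]$.
\end{lemma}

\begin{proof}
Choose a finite separable extension $L=k[T]/(m(T))$, with $m$ monic, such that $\alpha$ vanishes over $L(x)$. Let $q\in k[x]$ be a non-constant monic polynomial which vanishes at all ramification points of $\alpha$. The algebra
\[
A=k[\lambda,x,u]/\bigl(q(x),\,m(u)-\lambda x\bigr)
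\]
is finite and free over $k[\lambda]$. Let $V$ be the Weil restriction of $\Spec(A\otimes_kL)$ from $A$ to $k[\lambda]$. For a $k[\lambda]$-algebra $B$, the set $V(B)$ consists of the roots of $m$ in $A\otimes_{k[\lambda]}B$.

The scheme $V$ is affine and \'etale over $\Spec k[\lambda]$ by \cite[\S 7.6]{BLR90}, so it is a smooth $k$-curve. The root $u$ defines a $k$-point of $V$ above $\lambda=0$. Since $k$ is large and the fibre above $0$ is finite, $V$ has a $k$-point above some $\lambda_0\in k^\times$. Put $f=m/\lambda_0$. This point is a homomorphism of $k$-algebras
\[
L\longrightarrow k[u]/\bigl(q(f(u))\bigr).
\]

Let $z$ be a closed point of the $u$-line above a ramification point of $\alpha$. Then $k(z)$ contains a copy of $L$. By Hensel's lemma, so does the completion of $k(u)$ at $z$, and therefore $f^*\alpha$ vanishes over this completion. By (F2) and (F1), the class $f^*\alpha$ comes from $\Br(k)$. Its value at $u=\infty$ is $\alpha(\infty)=0$, so $f^*\alpha=0$.
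\end{proof}

\section{The example}

Let $F$ be a field of characteristic $p$, and let $H\in F$ and $s\in F^\times$. We write $[H,s)$ for the cyclic $F$-algebra of degree $p$ with generators $\theta,\eta$ and relations
\[
\theta^p-\theta=H,\qquad \eta^p=s,\qquad \theta\eta-\eta\theta=\eta,
\]
and also for its Brauer class. Recall that $s,t\in k$ are \emph{$p$-independent} if $[k^p(s,t):k^p]=p^2$. In that case $k$ has derivations $\partial_s,\partial_t$ with
\[
\partial_s(s)=\partial_t(t)=1,\qquad \partial_s(t)=\partial_t(s)=0.
\]
This section is devoted to the following statement.

\begin{prop}\label{example}
Let $k$ be a field of characteristic $p>0$, let $s,t\in k$ be $p$-independent, and let $\ell\geq3$ be an integer prime to $p$. Put
\[
\alpha=\Bigl[\frac{t}{(x^\ell-1)^\ell},\,s\Bigr)\in\Br(k(x)).
\]
\begin{enumerate}
\item[(a)] Let $C$ be a smooth projective geometrically connected $k$-curve of genus $g$. Let $f:C\to\P^1_k$ be a finite morphism of degree $n$ with $f^*\alpha=0$. Then $f$ is separable and $(\ell-2)n<2g-2$.
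\item[(b)] If $k=k_0(s,t)$, with $s$ and $t$ algebraically independent over $k_0$, then $\alpha$ splits at no point of $\A^1(k)$.
\end{enumerate}
\end{prop}

We start from the classical splitting condition for cyclic $p$-algebras, due to Albert and Jacobson.

\begin{lemma}\label{albert}
If $s\notin F^p$ and $[H,s)$ is split, there are $z_0,\dots,z_{p-1}\in F$ with
\begin{equation}\label{additive}
H=z_0^p+sz_1^p+\dots+s^{p-1}z_{p-1}^p-z_0.
\end{equation}
\end{lemma}

\begin{proof}
The subalgebra $E=F(\eta)$ is a field of degree $p$. The simple module of the split algebra has dimension $p$, so we may identify it with $E$, with $\eta$ acting by multiplication. The $F$-derivation $\Delta=\eta\,d/d\eta$ of $E$ satisfies $\Delta\eta-\eta\Delta=\eta$ and $\Delta^p=\Delta$. Hence $\theta-\Delta$ is $E$-linear, and so it is multiplication by an element $w=\sum_{i=0}^{p-1} z_i\eta^i$. Jacobson's formula $(\Delta+w)^p=\Delta^p+w^p+\Delta^{p-1}(w)$ gives
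\[
H=\theta^p-\theta=w^p+\Delta^{p-1}(w)-w.
\]
Since $\Delta^{p-1}(w)=w-z_0$, this is \eqref{additive}.
\end{proof}

The next lemma says that a splitting forces certain logarithmic derivatives of $H$ to vanish at the poles of $H$. It makes no separability assumption on the residue field.

\begin{lemma}\label{poles}
Let $R$ be a discrete valuation ring of characteristic $p$, with fraction field $F$, normalized valuation $v$ and residue field $\kappa$. Let $s\in R^\times$, and assume that $D(s)\in R^\times$ for some derivation $D$ of $R$. Let $H\in F$ have a pole of order $M=-v(H)\geq1$, and assume that $[H,s)$ is split.
\begin{enumerate}
\item[(i)] If the image of $s$ in $\kappa$ is not a $p$-th power, then $p$ divides $M$.
\item[(ii)] If $M\geq3$, then $v(\delta(H)/H)>0$ for every derivation $\delta$ of $R$ with $\delta(s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D(s)\neq0$, we have $s\notin F^p$. Choose $z_i$ as in \eqref{additive}, and put
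\[
G=\sum_{i=0}^{p-1}s^iz_i^p,\qquad \mu=-\min_i v(z_i).
\]
Then $H=G-z_0$. For $\delta$ as in (ii), we get $\delta(H)=-\delta(z_0)$.

Suppose first that the image of $s$ is not in $\kappa^p$. The images of $1,s,\dots,s^{p-1}$ are then linearly independent over $\kappa^p$, so $v(G)=-p\mu$. As $H$ has a pole, we must have $\mu\geq1$, and therefore $M=p\mu$. This proves (i). A derivation of $R$ raises the order of a pole by at most one, so $-v(\delta(H))\leq\mu+1$. If $p\mu\geq3$, then $\mu+1<p\mu$. This proves (ii) in this case.

Suppose now that $\pi=s-y^p$ lies in the maximal ideal $\mathfrak m$ for some $y\in R$. The element $D(\pi)=D(s)$ is a unit, whereas $D(\mathfrak m^2)\subset\mathfrak m$. So $\pi$ is a uniformizer. Since $\delta(\pi)=0$, the derivation $\delta$ does not raise the order of poles, and
\[
-v(\delta(H))\leq\mu.
\]
It remains to see that $\mu<M$. This is clear if $\mu\leq1$, so assume $\mu\geq2$. Substituting $s=y^p+\pi$ gives
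\[
G=\sum_{j=0}^{p-1}\pi^jw_j^p,\qquad w_j=\sum_{i=j}^{p-1}\binom ij y^{i-j}z_i.
\]
The passage from $(z_i)$ to $(w_j)$ is unitriangular over $R$, so $\min_jv(w_j)=-\mu$. The non-zero terms $\pi^jw_j^p$ have distinct valuations modulo $p$. Hence
\[
-v(G)\geq p\mu-(p-1)>\mu\geq -v(z_0),
\]
and so $M=-v(G)>\mu$.
\end{proof}

We will apply Lemma~\ref{poles} in the following form. Keep its notation and its assumption on $s$. Let $t\in R^\times$, and let $x\in R$ be such that $m=v(x^\ell-1)$ is finite and positive. Then $x$ is a unit, and $H=t/(x^\ell-1)^\ell$ has a pole of order $\ell m\geq3$. If $[H,s)$ is split, we compute $\delta(H)/H$ and obtain
\begin{equation}\label{key}
\frac{\ell^2x^{\ell-1}\,\delta(x)}{x^\ell-1}\equiv\frac{\delta(t)}{t}\pmod{\mathfrak m}
\end{equation}
for every derivation $\delta$ of $R$ with $\delta(s)=0$. Thus $v(\delta(x))>m$ if $\delta(t)=0$, and $v(\delta(x))=m$ if $\delta(t)=1$.

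\begin{proof}[Proof of Proposition~\ref{example}]
(a) We view $x$ as an element of $k(C)$ by means of $f$. Let $B=\sum m_PP$ be the divisor of zeros of $x^\ell-1$ on $C$. It has degree $\ell n$.

Let $P$ be any closed point of $C$. Since $C$ is smooth, a neighbourhood of $P$ has an \'etale map to $\A^1_k=\Spec k[u]$, and every derivation of $k[u]$ extends to $\cO_{C,P}$. In particular $\partial_s$ and $\partial_t$ extend to derivations of $\cO_{C,P}$, and $d/du$ is a $k$-derivation of $\cO_{C,P}$. Taking for $D$ an extension of $\partial_s$, we see that \eqref{key} holds at every point of $B$.

Assume that $f$ is inseparable, so that every $k$-derivation of $k(C)$ kills $x$. Two extensions of $\partial_t$ to $k(C)$ differ by a $k$-derivation. Therefore the function $\xi=\delta(x)$ is the same for all extensions $\delta$ of $\partial_t$. To study $\xi$ at a point $P$, we may choose $\delta$ so that it preserves $\cO_{C,P}$. If $x$ is regular at $P$, then so is $\xi$. Otherwise $\xi/x^2=-\delta(1/x)$ is regular at $P$. So the polar divisor of $\xi$ has degree at most $2n$. On the other hand, \eqref{key} gives $v_P(\xi)=m_P$ at each point of $B$. Thus $\xi$ is non-zero and its divisor of zeros has degree at least $\ell n>2n$. This is a contradiction.

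Hence $f$ is separable. Its differential is a non-zero section of the line bundle $\omega_C\otimes f^*T_{\P^1}$, which has degree $2g-2+2n$. By \eqref{key} with $\delta=d/du$, this section vanishes to order greater than $m_P$ at each point of $B$. Therefore $\ell n<2g-2+2n$.

\medskip

(b) Suppose that $\alpha$ splits at $b\in k$. If $b^\ell=1$, then $\alpha$ vanishes over $k(\!(x-b)\!)$, because $\Br(k[\![x-b]\!])=\Br(k)$. Lemma~\ref{poles}(i) then says that $p$ divides $\ell$, which is false. So $b^\ell\neq1$, and the algebra $[H,s)$ with $H=t/(b^\ell-1)^\ell$ is split over $k$.

Put $k_1=k_0(s)$, and regard $k=k_1(t)$ as the function field of $\P^1_{k_1}$. The derivation $D=\partial/\partial s$ preserves all local rings of this curve, so Lemma~\ref{poles} applies to each of them. If $b\in k_1$, then $H$ has a simple pole at $t=\infty$, where the residue field is $k_1$. This contradicts Lemma~\ref{poles}(i). Hence $b$ defines a morphism $\P^1_{k_1}\to\P^1_{k_1}$ of some degree $n\geq1$.

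Let $B=\sum m_PP$ be the divisor of zeros of $b^\ell-1$. It has degree $\ell n$. If $P$ is a point of $B$ other than $t=0$ and $t=\infty$, then \eqref{key} with $\delta=\partial/\partial t$ gives $v_P(db)=m_P$. Such a point exists, because the support of $B$ has at least $\ell\geq3$ geometric points. In particular $db\neq0$. If $t=0$ or $t=\infty$ is a point $P$ of $B$, we still have
\[
v_P(db)=v_P\bigl(d(b^\ell-1)\bigr)\geq m_P-1.
\]
So the differential of $b$ is a non-zero section of a line bundle of degree $2n-2$, and its divisor has degree at least $\ell n-2$. This is impossible, since $\ell\geq3$.
\end{proof}

\begin{rmk}\label{rlocal}
There is a simpler class without a rational splitting field, for which the obstruction is local. Let $N\geq3$ be a power of $p$, and let $\beta=[tx^N,s)$. This class splits at $x=0$. On any smooth projective curve finite over $\P^1_k$, the function $H=tx^N$ has a pole of order at least $3$. We have $\delta(H)/H=1/t$ for every extension $\delta$ of $\partial_t$. By Lemma~\ref{poles}(ii), no such curve splits $\beta$.

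For this $H$, equation \eqref{additive} defines a wound unipotent group. It is an extension of $\G_{\mathrm a}$ by the rational group $R_{k(s^{1/p})/k}(\G_{\mathrm m})/\G_{\mathrm m}$. The fact that extensions of unirational groups can fail to be unirational when $[k:k^p]>p$ is due to Rosengarten \cite{Ros23}, and $\beta$ should be regarded as a translation of his phenomenon into Brauer groups. The class $\alpha$ of Proposition~\ref{example} is of a different nature. It is split by a smooth curve, as we show below, so there is no obstruction of this kind at any single point of $\P^1_k$.
\end{rmk}

\section{Proof of Theorem \ref{main}}

We prove (1). Since $[k:k^p]\geq p^2$, we can choose $p$-independent elements $s,t\in k$. When $k=k_0(s,t)$ we take the two variables. Fix $\ell\geq3$ prime to $p$, and let $\alpha=[H,s)$ be the class of Proposition~\ref{example}, so that $H=t/(x^\ell-1)^\ell$.

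The function $H$ is regular and vanishes at $\infty$. The defining relations of $[H,s)$ therefore give an Azumaya algebra over $\cO_{\P^1,\infty}$, whose fibre is the split algebra $[0,s)$. So $\alpha$ splits at $\infty$.

Let $C$ be the normal projective curve with affine equation $z^p-z=H$. Its function field splits $\alpha$. The map $C\to\P^1_k$ is \'etale away from $x^\ell=1$. Above $x^\ell=1$ it is totally ramified, because the poles of $H$ have order prime to $p$. The points of $C$ above $x^\ell=1$ are thus regular points with residue fields separable over $k$. Hence $C$ is smooth, which proves (1a).

If $K/k$ is a separable extension, then $s$ and $t$ remain $p$-independent in $K$. Proposition~\ref{example}(a), applied over $K$, gives $2g-2>0$ for every curve as in (1b). This proves (1b). The assertion about $k_0(s,t)$ is Proposition~\ref{example}(b).

We prove (2). By Lemma~\ref{frob}, there is a polynomial $f_1=u^{p^n}+c\in k[u]$ such that $f_1^*\alpha$ vanishes over $k_s(u)$. Since $f_1(\infty)=\infty$, the class $f_1^*\alpha$ still splits at $\infty$. By Lemma~\ref{large}, there is a non-constant polynomial $f_2$ with $f_2^*f_1^*\alpha=0$. The polynomial $f=f_1\circ f_2$ has the required property. \qed

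\begin{rmk}\label{rsurface}
Take $p=2$ and $\ell=3$. The conic attached to $\alpha$ has the affine equation \eqref{conic}. Let $X\to\P^1_k$ be a regular projective model which is smooth over the complement of $x^3=1$. The surface $X$ is geometrically rational by Tsen's theorem, and its fibre at $\infty$ is isomorphic to $\P^1_k$.

By Theorem~\ref{main}, $X$ is not unirational, even over $k_s$. If $k=k_0(s,t)$, then $X(k)$ is contained in the fibres above $\infty$ and above $x^3=1$. Coombes \cite{Coo88} proved that every smooth projective geometrically rational surface is rational over $k_s$. It follows that $X$ is not birational to a smooth proper surface.
\end{rmk}

\end{document}
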